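\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SINR}{\mathrm{SINR}}
\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact uplink SINR of co-operative cellular networks and the scaling law at full load}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an uplink in which the $K$ base stations (BSs) nearest to a mobile, with $L$ antennas each, apply a joint linear minimum-mean-square-error receiver in a Poisson field of mobiles. We find the exact distribution of the signal-to-interference-plus-noise ratio for every $K$, $L$ and BS layout. It is obtained from the large-system fixed-point equations by replacing the number of antennas at each BS with an independent Gamma random variable. We use this result to analyze Poisson and hexagonal networks at full load, that is, with one mobile per antenna on average. For path-loss exponent $\alpha$ and noise power $\sigma^2$, the mean-square error is $(\sigma^2+K^{1-\alpha/2})^{\theta+o(1)}$, where $\theta=1/\max\{2,\alpha-1\}$. Large-system analysis predicts $\theta=1/2$. It therefore gives the wrong exponent whenever $\alpha>3$, for every fixed number of antennas per BS. We also show that correlation of the interference across BSs never increases the outage probability of the joint receiver.
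\end{abstract}

\section{Introduction}

In cloud radio access and cell-free networks, a mobile is detected from the signals of a cluster of nearby base stations (BSs). Mobiles that the cluster cannot separate remain as interference, and this limits the benefit of co-operation \cite{LHA}. A designer needs to know how performance depends on the cluster size $K$ and on the number $L$ of antennas per BS. The question matters most when $L$ is small, $K$ is large and the network is heavily loaded.

For a single BS, the linear minimum-mean-square-error (MMSE) receiver is well understood. The distribution of its signal-to-interference-plus-noise ratio (SINR) was found in \cite{GSC} for fixed interferers, and in \cite{ACG} for Poisson interferers. With several BSs, each mobile has a different path loss to each array, and those methods do not apply. Basnayaka, Smith and Martin solved the case of two users \cite{BSM2} and gave approximations for more users \cite{BSM}. Zhu and Yu \cite{ZY} used approximations to study user-centric zero forcing. Large-system theory \cite{HT,BS} replaces the SINR by the solution of deterministic fixed-point equations. From this theory, Govindasamy and Bergel \cite{GB} derived the limiting SINR in a noise-free Poisson network, with $K$ fixed and $L\to\infty$.

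This work takes the model of \cite{GB}, adds thermal noise, and keeps $L$ finite. Its contributions are as follows.
\begin{itemize}
\item We find the exact SINR distribution for all $K$ and $L$ (Theorem \ref{T1}). The formula of \cite{ACG} and the limit of \cite{GB} both follow from it.
\item We determine how the mean-square error of a fully loaded network decays with the cluster size and the noise power (Theorem \ref{T2}). The exponent undergoes a transition at $\alpha=3$. Above that value, which covers most cellular environments, it differs from the square-root law of large-system theory \cite{VS}.
\item We derive design consequences that hold at finite $L$. One is a stochastic ordering of antenna placements. Another is that, at load $1-\delta$ and $\alpha>3$, the noise enhancement is at least $\delta^{-(\alpha-2)+o(1)}$, instead of the classical $1/\delta$.
\end{itemize}

Several ideas come from other fields. Combining a Gaussian integral with an averaged determinant is the basis of the supersymmetric method \cite{Efetov}. That expectation commutes with the determinant for Poisson sums is known; see \cite{DLM}. Our change of variables resembles the one used in \cite{STZ} for a hyperbolic sigma model. The monotonicity in Lemma \ref{L1} is of the kind familiar from power control \cite{Yates}. The mechanism behind Theorem \ref{T2} is related to random-field arguments in statistical physics \cite{AW} and to the $1/r$ tail of planar Poisson matchings \cite{HPPS}. To our knowledge, neither theorem has appeared before.

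\section{System Model}

Let the BSs be at points $y_k\in\mathbb R^2$, none at the origin, each with $L$ antennas. The path gain is $\ell(x)=|x|^{-\alpha}$, with $\alpha>2$. A test mobile at $x_0=0$ is served by its $K$ nearest BSs. The other mobiles $x_1,x_2,\dots$ form a homogeneous Poisson point process (HPPP) of density $\lambda$. All mobiles transmit with unit power.

The channel $\mathbf h_i\in\mathbb C^{KL}$ from mobile $i$ to the cluster is known at the receiver. Given the positions, all channel coefficients are independent, and the $L$ entries of $\mathbf h_i$ that belong to BS $k$ are $\mathcal{CN}(0,\ell(x_i-y_k))$. With noise power $\sigma^2\ge0$, the MMSE receiver attains
\begin{equation}
\SINR=\mathbf h_0^\dagger\mathbf Q^{-1}\mathbf h_0,\qquad
\mathbf Q=\sigma^2\mathbf I+\sum_{i\ge1}\mathbf h_i\mathbf h_i^\dagger .
\end{equation}
With probability 1 the sum converges and $\mathbf Q$ is invertible, even if $\sigma=0$. The SINR increases with $K$, and we define the case $K=\infty$ by the limit. The mean-square error of the symbol estimate is
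\[
\MSE(K,\sigma^2)=\E\big[(1+\SINR)^{-1}\big].
\]
Logarithms are natural, and inequalities between vectors hold entrywise. We write
\[
\Delta=\int_{\mathbb R^2}\frac{dx}{1+|x|^\alpha}=\frac{2\pi^2}{\alpha\sin(2\pi/\alpha)},\qquad
g(u)=\sigma^2u+\lambda\Delta u^{2/\alpha}.
\]

\section{SINR for Arbitrary Base Station Locations}

For a finite set $B$ of BSs and $u\in(0,\infty)^B$, define
\begin{equation}\label{eN}
q_u(x)=\sum_{k\in B}u_k\ell(x-y_k),\qquad
p_k(x)=\frac{u_k\ell(x-y_k)}{1+q_u(x)},\qquad
N_k(u)=\sigma^2u_k+\lambda\int p_k(x)\,dx .
\end{equation}
Large-system theory approximates the SINR by $q_u(0)$, where $u$ solves $N_k(u)=L$ for all $k$. A random right-hand side makes this approximation exact.

\begin{theorem}\label{T1}
Let $B$ be the cluster, and let $n_k$, $k\in B$, be independent Gamma variables with density $n^{L-1}e^{-n}/(L-1)!$. The equations
\begin{equation}\label{eFP}
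N_k(u)=n_k,\qquad k\in B,
\end{equation}
have a unique positive solution $u$, and the SINR has the same distribution as $q_u(0)=\sum_{k\in B}u_k\ell(y_k)$.
\end{theorem}

\noindent{\it Proof:} We first collect the properties of \eqref{eFP}, in a form that will also be used later.

\begin{lemma}\label{L1}
The following statements hold for $\sigma\ge0$. If $\sigma>0$, they also hold when $\ell$ is replaced in \eqref{eN} by any gain $\kappa$ with $0<\kappa\le\ell$.
\begin{enumerate}
\item The map $t\mapsto N(e^t)$ is a diffeomorphism from $\mathbb R^B$ onto $(0,\infty)^B$. It is the gradient of the strictly convex function
\[
\Psi(t)=\sigma^2\sum_ke^{t_k}+\lambda\int\log(1+q_{e^t}(x))\,dx,
\]
whose Hessian is $H_{kl}=N_k1_{\{k=l\}}-\lambda\int p_kp_l\,dx$.
\item If $N(v)\le N(u)$, then $v\le u$.
\item The solution $u$ of \eqref{eFP} increases with $n$ and when BSs are added to $B$. It decreases with $\lambda$ and $\sigma^2$, while $\sigma^2u$ increases with $\sigma^2$. Also, $g^{-1}(n_k)\le u_k\le n_k/\sigma^2$.
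\end{enumerate}
\end{lemma}
{\it Proof:} See Appendix \ref{A1}.

Given $\mathbf Q$, draw $\boldsymbol\phi\sim\mathcal{CN}(0,\mathbf Q^{-1})$, and let $U_k$ be the squared norm of the block of $\boldsymbol\phi$ that belongs to BS $k$. Let $\mathbf R_0$ be the covariance of $\mathbf h_0$. Given $\mathbf Q$, the variables $\mathbf h_0^\dagger\mathbf Q^{-1}\mathbf h_0$ and $\boldsymbol\phi^\dagger\mathbf R_0\boldsymbol\phi$ are Gaussian quadratic forms with the same eigenvalues, namely those of $\mathbf R_0\mathbf Q^{-1}$. Hence the SINR is distributed as $\boldsymbol\phi^\dagger\mathbf R_0\boldsymbol\phi=q_U(0)$.

\begin{lemma}\label{L2}
The vector $(\log U_k)_{k\in B}$ has density
\begin{equation}\label{eDens}
\det H(t)\prod_{k\in B}\frac{N_k(e^t)^{L-1}e^{-N_k(e^t)}}{(L-1)!}.
\end{equation}
\end{lemma}
{\it Proof:} See Appendix \ref{A2}.

By Lemma \ref{L1}, $\det H$ is the Jacobian of $t\mapsto N(e^t)$. So the $N_k(U)$ are independent Gamma variables, which proves the theorem. \hfill$\blacksquare$

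The probability that the SINR is at most $\gamma$ is thus the $K$-fold integral of \eqref{eDens} over $\{t:\sum_ke^{t_k}\ell(y_k)\le\gamma\}$. For $K=1$, equation \eqref{eFP} reads $g(u)=n$, which is the result of \cite{ACG}.

\section{Fully Loaded Networks with Poisson or Hexagonal Cells}

Now let the BSs have density $\lambda_b$ and form either an HPPP or a hexagonal grid with a uniformly random offset. They are independent of the mobiles, and all averages include their positions. The network is \emph{fully loaded} if $\lambda=L\lambda_b$. Put
\[
\theta=\frac1{\max\{2,\alpha-1\}},\qquad \nu=\sigma^2+K^{1-\alpha/2}.
\]

\begin{theorem}\label{T2}
Fix $\alpha>2$, $L\ge1$ and $\lambda=L\lambda_b$. Let $K\le\infty$ and $\sigma^2\ge0$ vary in any way such that $\nu>0$ and $\nu\to0$. Then
\begin{equation}\label{eMain}
\MSE(K,\sigma^2)=\nu^{\theta+o(1)} .
\end{equation}
Moreover, for every $\eta>0$, with probability tending to 1,
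\begin{equation}\label{eTyp}
\nu^{-\theta+\eta}\le\SINR\le\nu^{-(1-\theta)-\eta}.
\end{equation}
\end{theorem}

For $\alpha\le3$, the two exponents in \eqref{eTyp} agree, and the SINR is $\nu^{-1/2+o(1)}$ in probability. We prove the theorem first for full co-operation and then for finite clusters.

\subsection{Full co-operation}

Choose the unit of length so that $\lambda=L\lambda_b=1$. This changes $\sigma^2$ by a constant factor only. Below, $c$ and $C$ are positive constants that depend on $\alpha$, $L$ and any auxiliary exponents that have been fixed. Attach an independent Gamma variable $n_k$ to every BS.

We split the path gain into Gaussian pieces:
\[
\kappa_{w,W}(x)=\frac2{\Gamma(\alpha/2)}\int_w^W e^{-|x|^2/r^2}\frac{dr}{r^{\alpha+1}},\qquad
\kappa_W=\kappa_{0,W},\qquad \tau(w,W)=\int\kappa_{w,W}\,dx .
\]
Then $\kappa_\infty=\ell$. If $W\ge2w$, then $cw^{2-\alpha}\le\tau(w,W)\le Cw^{2-\alpha}$.

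For $W\le\infty$ and $s>0$, solve \eqref{eFP} with gain $\kappa_W$ and noise $1/s$, and let $u_k$ be the supremum of the solutions over all finite $B$. By Lemma \ref{L1}, this is an increasing limit, and it defines a stationary field. We call it the \emph{system} $(W,s)$. Put
\[
q(x)=\sum_ku_k\kappa_W(x-y_k),\quad a_k=\frac{u_k}s,\quad b(x)=\frac1{1+q(x)},\quad J_k(x)=u_k\kappa_W(x-y_k)b(x).
\]
Since $J_k(x)\le\min\{1,sn_k\ell(x-y_k)\}$, and the same bound holds for finite $B$, dominated convergence gives
\begin{equation}\label{eBal}
n_k=a_k+\int J_k(x)\,dx,\qquad 1=b(x)+\sum_kJ_k(x).
\end{equation}
Thus $J$ can be viewed as a flow between antennas and mobiles, with unmatched remainders $a$ and $b$.

We write $\av\cdot$ for the mean per unit area of a stationary quantity. For a function of BSs, $\av f=\E\sum_{y_k\in[0,1]^2}f_k$. For a function of position, $\av f=\E f(0)$. For a function of both, stationarity gives two equal expressions:
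\[
\av f=\E\sum_kf_k(0)=\E\sum_{y_k\in[0,1]^2}\int f_k(x)\,dx .
\]
By Lemma \ref{L1}, $|\log u_k|\le C(1+|\log s|+|\log n_k|)$. Also, $\log(1+q(0))\le\sum_k\log(1+sn_k\ell(y_k))$, which has finite mean. These bounds justify the rearrangements of averages made below.

Since $\av n=1$, equation \eqref{eBal} gives $\av a=\av b$. Denote this value by $m=m(W,s)\in(0,1)$, and write $m(s)=m(\infty,s)$. By Theorem \ref{T1},
\[
\MSE(\infty,1/s)=m(s).
\]
The first step is to show that the remainders fluctuate no more than white noise.

\begin{lemma}\label{L3}
Let $\chi$ be a fixed Gaussian function, or the indicator of a fixed disc or annulus. In every system, for $r\ge1$,
\begin{equation}\label{eVar}
\Var\sum_k\chi(y_k/r)a_k+\Var\int\chi(x/r)b(x)\,dx\le Cr^2 .
\end{equation}
There is also a constant $C_0\ge1$ such that, in every system and for all $1\le w<W\le\infty$,
\begin{equation}\label{eCov}
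\big|\av{u_k\kappa_{w,W}(x-y_k)b(x)}-s\tau m^2\big|\le C_0\,s\tau/w^2,\qquad \tau=\tau(w,W).
\end{equation}
\end{lemma}
{\it Proof:} See Appendix \ref{A3}.

The second step compares systems of different ranges.

\begin{lemma}\label{L4}
Let $w<W\le\infty$. Let unprimed quantities refer to the system $(W,s)$, and primed quantities to $(w,s')$. Put $Y=sm^2$, $Y'=s'm'^2$, $T=\av{u\kappa_{w,W}b}$ and $T'=\av{u'\kappa_{w,W}b'}$. Then
\begin{equation}\label{eKey}
T\log(T/T')\le(m'-m)\log(Y/Y').
\end{equation}
For $w=W$, the same inequality holds with $0$ on the left.
\end{lemma}
{\it Proof:} See Appendix \ref{A4}.

Iterating \eqref{eKey} over decreasing ranges bounds both $m$ and the amount of long-range flow. For the system $(\infty,s)$, let
\[
\mathcal T(w)=\av{J_k(x)1_{\{|x-y_k|\ge w\}}}.
\]
We write $f\lesssim h$ if, for every $\eta>0$, there is a $C$ such that $f\le Cs^\eta h$ for all $s\ge1$ and all values of the other variables.

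\begin{lemma}\label{L5}
For $s\ge1$ and $w>0$,
\begin{equation}\label{eUp}
m(s)\lesssim s^{-\theta},\qquad
\mathcal T(w)\lesssim\min\big\{w^{-\min\{1,\alpha-2\}},\ s^{1-2\theta}w^{2-\alpha}\big\}.
\end{equation}
\end{lemma}
{\it Proof:} See Appendix \ref{A5}.

For $\alpha>3$, this leaves too little flow to even out the fluctuations of the $n_k$ over distances beyond $s^\theta$. That gives the matching lower bound.

\begin{lemma}\label{L6}
As $s\to\infty$, $m(s)\ge s^{-\theta-o(1)}$.
\end{lemma}
{\it Proof:} See Appendix \ref{A6}.

\subsection{Finite clusters}

The next lemma shows that the boundary of a cluster of radius $R$ acts like noise of power $R^{2-\alpha}$. Let $u^B$ be the solution of \eqref{eFP} with gain $\ell$, and let $b^B=1/(1+q_{u^B})$.

\begin{lemma}\label{L7}
The following hold as $R\to\infty$.
\begin{enumerate}
\item Let $B$ consist of the BSs in the disc $|x|\le R$, and let $\sigma=0$. With probability $1-O(R^{-2})$, $u^B$ is at most the solution of the system $(\infty,4^\alpha R^{\alpha-2})$ at every BS of $B$.
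\item Let $B$ consist of the BSs in a square $S$ of side $R$, and let $\sigma^2=R^{2-\alpha}$. Then
\[
R^{-2}\,\E\int_Sb^B(x)\,dx\le R^{-(\alpha-2)\theta+o(1)}.
\]
\end{enumerate}
\end{lemma}
{\it Proof:} See Appendix \ref{A7}.

\noindent{\it Proof of Theorem \ref{T2}:} By Theorem \ref{T1}, we may replace the SINR with $q_{u^B}(0)$, where $B$ is the set of the $K$ nearest BSs. By Lemma \ref{L1}, this increases with $B$ and decreases with $\sigma^2$. Note that $(\alpha-2)\theta<1$ for all $\alpha>2$.

For the upper bound in \eqref{eMain}, take $R=c\nu^{-1/(\alpha-2)}$ with $c$ small. Then $\sigma^2\le R^{2-\alpha}$ and $R\le c\sqrt K$. By Chebyshev's inequality, a disc of radius $2R$ contains at most $K$ BSs with probability $1-O(R^{-2})$. In that case, the cluster of a mobile at its center contains all BSs of any square of side $R$ that contains the mobile. Average over the position of the mobile in a fixed square. Stationarity and Lemma \ref{L7}(2) give $\MSE\le\nu^{\theta-o(1)}$. Markov's inequality then gives the lower bound in \eqref{eTyp}.

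For the other direction, suppose first that $\sigma^2\ge K^{1-\alpha/2}$. Then $q_{u^B}(0)$ is at most $q(0)$ of the system $(\infty,s)$, with $s=1/\sigma^2$. Otherwise, take $R=C\sqrt K$ with $C$ large, so that $B$ lies in the disc of radius $R$ with probability $1-O(R^{-2})$. By Lemma \ref{L7}(1), the same comparison holds with $s=4^\alpha R^{\alpha-2}$, outside an event of probability $O(R^{-2})$. In both cases $c\le s\nu\le C$, and the exceptional probability is negligible compared with $m(s)$. Lemma \ref{L6} now gives $\MSE\ge\nu^{\theta+o(1)}$.

Finally, the BSs at distance more than $\epsilon$ contribute a mean of $C\epsilon^{2-\alpha}sm(s)\lesssim\epsilon^{2-\alpha}s^{1-\theta}$ to $q(0)$. The probability that any BS is nearer than $\epsilon$ is at most $C\epsilon^2$. Markov's inequality, followed by $\epsilon\to0$, gives the upper bound in \eqref{eTyp}. \hfill$\blacksquare$

\section{Insights and Implications}

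\subsection{Placement of the antennas}

It was observed in \cite{GB} that, as $L\to\infty$, a fixed number of co-operating antennas is best placed at one BS. This holds for every $L$ and at every outage level.

\begin{corollary}\label{C1}
Fix the cluster. Let $S_1,\dots,S_K$ be independent, with $S_k$ distributed as the SINR of BS $k$ working alone. Let $S^*$ be the SINR of a single BS with $KL$ antennas at the position of the nearest BS. For every $\gamma$,
\[
P(S_1+\dots+S_K>\gamma)\le P(\SINR>\gamma)\le P(S^*>\gamma).
\]
\end{corollary}

\noindent{\it Proof:} By Lemma \ref{L1}, $q_u(0)\ge\sum_kg^{-1}(n_k)\ell(y_k)$. By Theorem \ref{T1} with $K=1$, the right side is distributed as $\sum_kS_k$.

Next, let $V=\sum_ku_k$ and $f(z)=z/(1+z)$. Concavity gives $f(q_u(x))\ge\sum_k(u_k/V)f(V\ell(x-y_k))$. Hence $\sum_kn_k=\sigma^2V+\lambda\int f(q_u)\ge g(V)$, and $q_u(0)\le g^{-1}(\sum_kn_k)\max_k\ell(y_k)$. The last variable is distributed as $S^*$. \hfill$\blacksquare$

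The sum $\sum_kS_k$ is what optimal combining would achieve if each BS faced its own independent field of interferers. So that common simplification is always pessimistic for the joint MMSE receiver.

\subsection{Many antennas per base station}

Let $\sigma=0$, fix the cluster, and let $L\to\infty$. Then $n_k/L\to1$ in probability, so $V=\sum_ku_k\to\infty$. Substitute $x=V^{1/\alpha}z$ in \eqref{eN}. The rescaled BS positions tend to the origin, and dominated convergence gives $n_k=\lambda\Delta V^{2/\alpha}(u_k/V+o(1))$. It follows that $u_k/V\to1/K$ and
\[
\frac{\SINR}{(KL)^{\alpha/2-1}L\sum_k\ell(y_k)}\to(\lambda\Delta)^{-\alpha/2}
\]
in probability. This is Theorem 1 of \cite{GB}.

\subsection{Effect of the path-loss exponent}

On the hexagonal grid, the large-system approximation $n_k=L$ makes all $u_k$ equal. The identity $\av a=\av b$ then forces $u_k$ to be of order $\sqrt s$. So the predicted MSE at full load is of order $\sigma$, for every $\alpha$. Theorem \ref{T2} shows that this exponent is correct exactly when $\alpha\le3$. For $\alpha=4$, the true MSE is $\sigma^{2/3+o(1)}$ with full co-operation and $K^{-1/3+o(1)}$ without noise.

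The transition has a simple informal explanation. A region of size $r$ typically has a relative surplus or deficit of mobiles of order $1/r$. Remainders of size $m$ can therefore be paired only over distances of about $r=1/m$. The flow over such distances is about $sm^2r^{2-\alpha}$, and equating it with $m$ gives $m=s^{-1/(\alpha-1)}$. This exceeds $s^{-1/2}$ precisely when $\alpha>3$.

\subsection{Operation just below full load}

For an i.i.d.\ channel at load $1-\delta$, a linear receiver enhances the noise by the factor $1/\delta$ at high SNR \cite{VS}. In a spatial network with $\alpha>3$, the enhancement is larger.

\begin{corollary}\label{C2}
Fix $L$, $\lambda_b$ and $\eta>0$, and let $\lambda=(1-\delta)L\lambda_b$. For all small enough $\delta>0$, all $K$ and all $0<\sigma^2\le\delta^{1/\theta}$,
\[
\MSE(K,\sigma^2)\ge\sigma^2\,\delta^{-\max\{1,\alpha-2\}+\eta}.
\]
\end{corollary}

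\noindent{\it Proof:} We may take $K=\infty$, $L\lambda_b=1$ and $\eta<1$, since constant factors are absorbed by reducing $\eta$. At load $1-\delta$, averaging \eqref{eFP} in the stationary limit gives $(1-\delta)\av b=\av a-\delta$. Since $u$ decreases with $\lambda$, we have $\av a\ge m(s)$. For $s_0=\delta^{-1/\theta+\eta}$ and small $\delta$, Lemma \ref{L6} gives $m(s_0)\ge2\delta$, so $\av b\ge\delta$ at $s_0$. By Lemma \ref{L1}, $s\av b$ increases with $s$. Hence $\av b\ge s_0\delta/s$ for all $s\ge s_0$, which is the claim. \hfill$\blacksquare$

\section{Summary and Conclusions}

In a Poisson field of mobiles, all the randomness of the co-operative MMSE receiver can be represented by one Gamma variable per BS. This gives the exact SINR distribution for any cluster, and it turns the analysis of an infinite network into a convex problem. For fully loaded networks, we used it to find the decay exponent of the mean-square error, which changes form at $\alpha=3$.

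Some questions remain open. For $\alpha>3$, the SINR of a typical mobile is only bracketed by \eqref{eTyp}. We have not identified the subpolynomial factor in \eqref{eMain}, and Corollary \ref{C2} is only a lower bound. Our results also assume independent Rayleigh fading and perfect channel knowledge.

\appendices

\section{Proof of Lemma \ref{L1}}\label{A1}

1) The bound $p_k\le\min\{1,u_k\ell(x-y_k)\}$ permits differentiation under the integral, which gives the stated gradient and Hessian. For a nonzero vector $\chi$,
\begin{equation}\label{eH}
\chi^TH\chi=\sigma^2\sum_ku_k\chi_k^2+\lambda\int\Big[\sum_kp_k\chi_k^2-\Big(\sum_kp_k\chi_k\Big)^2\Big]dx>0,
\end{equation}
because $\sum_kp_k<1$. For each $k$, we have $\Psi(t)\ge\sigma^2e^{t_k}$, and also $\Psi(t)\ge ce^{2t_k/\alpha}$ if the gain is $\ell$. So, for $n>0$, $\Psi(t)-n\cdot t\to\infty$ as $|t|\to\infty$. Its unique minimizer is the unique solution of $N(e^t)=n$. The inverse function theorem completes the proof.

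2) Suppose that $A=\{k:v_k>u_k\}$ is nonempty. We have $\sum_{k\in A}p_k=X/(1+X+X')$, where $X$ and $X'$ are the contributions of $A$ and $B\setminus A$ to $q$. Passing from $u$ to $v$ strictly increases $X$ and does not increase $X'$. So $\sum_AN_k(v)>\sum_AN_k(u)$, a contradiction.

3) Raising $\lambda$ or $\sigma^2$, or removing a BS, increases each remaining $N_k$ at fixed $u$. Part 2) then gives the monotonicity of $u$. If $\sigma'>\sigma$, the vector $v=(\sigma/\sigma')^2u$ satisfies $N(v)\le n$ at noise $\sigma'^2$. So $v$ is at most the solution at that noise. Finally, $\sigma^2u_k\le N_k(u)\le g(u_k)$.

\section{Proof of Lemma \ref{L2}}\label{A2}

The density of $\boldsymbol\phi$ is $\pi^{-KL}\E[\det\mathbf Q\;e^{-\boldsymbol\phi^\dagger\mathbf Q\boldsymbol\phi}]$. It is invariant under unitary maps of each block. We may therefore evaluate it at the vector whose $k$-th block is $(\sqrt{u_k},0,\dots,0)$, where $u=e^t$.

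The vectors $\mathbf h_i$, $i\ge1$, form a Poisson process on $\mathbb C^{KL}$. Let $\mu$ be its intensity, and put $f(\mathbf h)=|\mathbf h^\dagger\boldsymbol\phi|^2$. Retain each point independently with probability $e^{-f}$. The retained and deleted points are independent Poisson processes. Considering the event that no point is deleted gives
\[
\E\big[\det\mathbf Q\;e^{-\boldsymbol\phi^\dagger\mathbf Q\boldsymbol\phi}\big]
=\exp\Big(-\sigma^2\|\boldsymbol\phi\|^2-\int(1-e^{-f})\,d\mu\Big)\,\E\det\mathbf Q',
\]
where $\mathbf Q'$ is built from a Poisson process of intensity $e^{-f}\mu$.

We claim that $\E\det\mathbf Q'=\det\E\mathbf Q'$. Write $\sigma^2\mathbf I=\sum_j(\sigma\mathbf e_j)(\sigma\mathbf e_j)^\dagger$. The Cauchy--Binet formula expresses $\det\mathbf Q'$ as a sum of squared determinants of $KL$ distinct vectors. For a Poisson process, the expected sum over ordered tuples of distinct points is the integral against the product of the intensities \cite{LP}. The integral form of the Cauchy--Binet formula identifies the result as $\det\E\mathbf Q'$.

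A mobile at $x$ has a diagonal channel covariance $\mathbf R$, with $\boldsymbol\phi^\dagger\mathbf R\boldsymbol\phi=q_u(x)$. Gaussian integration gives
\[
\E e^{-f(\mathbf h)}=\frac1{1+q_u},\qquad
\E\big[\mathbf h\mathbf h^\dagger e^{-f(\mathbf h)}\big]=\frac{\mathbf R}{1+q_u}-\frac{\mathbf R\boldsymbol\phi\boldsymbol\phi^\dagger\mathbf R}{(1+q_u)^2}.
\]
By the first identity, the exponential factor above equals $\exp(-\sum_kN_k(u))$. Let $\mathbf D$ be diagonal, with entries $\sqrt{u_k}$ in block $k$. By the second identity, $\mathbf D(\E\mathbf Q')\mathbf D$ is the direct sum of two matrices. On the first coordinates of the blocks, it is $H$. On the remaining coordinates it is diagonal, with $N_k(u)$ repeated $L-1$ times. Therefore
\[
\det\E\mathbf Q'\prod_ku_k^L=\det H\prod_kN_k(u)^{L-1}.
\]
In polar coordinates, block $k$ has volume element $\pi^Lu_k^L\,dt_k/(L-1)!$. This gives \eqref{eDens}.

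\section{Proof of Lemma \ref{L3}}\label{A3}

Regard $a$ as the measure $\sum_ka_k\delta_{y_k}$. For finite $B$, summing \eqref{eFP} gives $\sum_kn_k=\sum_ka_k+\int(1-b)$. Suppose that we add a BS with variable $n$, or increase one existing variable by $n$. Then $a$ increases by a nonnegative measure $Da$, $b$ decreases by a nonnegative function $Db$, and the two total masses add up to $n$. By Fatou's lemma, in the infinite system,
\begin{equation}\label{eAdd}
Da(\mathbb R^2)+\int Db\,dx\le n .
\end{equation}
Put $\chi_r=\chi(\cdot/r)$ and $F=\int\chi_r\,da$. The Cauchy--Schwarz inequality gives $(DF)^2\le n\int\chi_r^2\,d(Da)$.

For Poisson BSs, the Poincar\'e inequality \cite{LP} states that $\Var F\le\lambda_b\int\E(D_{y,n}F)^2\,dy$, where $D_{y,n}$ adds a BS at $y$ with an independent Gamma variable $n$. By stationarity and \eqref{eAdd}, this is at most $\lambda_b\E[n^2]\int\chi_r^2\le Cr^2$.

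For the grid, condition on the offset. The Efron--Stein inequality \cite{BLM} bounds the variance by $\frac12\sum_k\E(F-F^{(k)})^2$, where $F^{(k)}$ uses an independent copy of $n_k$. After averaging over the offset, the same computation bounds this by $Cr^2$. The conditional mean of $F$ is the integral of $\chi_r$ against a periodic positive measure of mean density $m\le1$. It differs from $m\int\chi_r$ by at most a constant times the sum of the oscillations of $\chi_r$ over the cells, which is $O(r)$. The argument for $b$ is identical, so \eqref{eVar} holds.

Let $G_r(x)=e^{-|x|^2/r^2}/(\pi r^2)$ and $G=G_{r/\sqrt2}$, so that $G_r=G*G$. By stationarity,
\[
\av{a_kG_r(x-y_k)b(x)}=\E\big[(G*a)(0)\,(G*b)(0)\big].
\]
Each factor has mean $m$ and, by \eqref{eVar}, variance at most $C/r^2$. So the left side is within $C/r^2$ of $m^2$. The kernel $\kappa_{w,W}$ is a mixture of the $G_r$, $r\ge w$, with total weight $\tau$. Since $u=sa$, \eqref{eCov} follows.

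\section{Proof of Lemma \ref{L4}}\label{A4}

Put $X_k=u_k/u_k'$ and $Z(x)=b(x)/b'(x)$. Split $J=J^0+J^1$, with $J^0=u\kappa_wb$ and $J^1=u\kappa_{w,W}b$. Since $J^0=XZJ'$, we have $(J^0-J')\log(XZ)\ge0$. By \eqref{eBal}, the integral of $J-J'$ over $x$ is $a_k'-a_k$, and its sum over $k$ is $b'(x)-b(x)$. Hence
\begin{equation}\label{eMono}
\av{J^1\log(XZ)}\le\av{(J-J')\log(XZ)}=\av{(a'-a)\log X}+\av{(b'-b)\log Z}.
\end{equation}

We use the log-sum inequality $\av{f\log(f/h)}\ge\av f\log(\av f/\av h)$. Since $XZ=J^1/(u'\kappa_{w,W}b')$, it shows that the left side of \eqref{eMono} is at least $T\log(T/T')$. Applying it to the pair $b,b'$ in both orders gives
\[
\av{(b'-b)\log Z}\le(m'-m)\log(m/m').
\]
Similarly, since $X=(s/s')(a/a')$,
\[
\av{(a'-a)\log X}\le(m'-m)\log\frac{sm}{s'm'} .
\]
The last two bounds add up to the right side of \eqref{eKey}. If $w=W$, then $J^1=0$ and the argument is unchanged.

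\section{Proof of Lemma \ref{L5}}\label{A5}

Fix $\beta$ with $\beta\ge\alpha$ and $\beta>3$. We first show that every system satisfies
\begin{equation}\label{eRange}
m(W,s)\le C\big(W^{-1}+s^{-1/(\beta-1)}\big).
\end{equation}
Let $A=\sqrt{2C_0}$ and $\Lambda=sm^{\beta-1}$, and let $\Lambda_0$ be a large constant. Call the system \emph{bad} if $m\ge2A/W$ and $\Lambda\ge\Lambda_0$. It suffices to show that no system is bad.

Given a bad system, put
\[
w=A/m,\qquad \tau=\tau(w,W),\qquad Y=sm^2,\qquad m_*=\tau Y/8 .
\]
Then $1\le w\le W/2$, so $\tau\ge cw^{2-\beta}$. Thus $m_*\ge c_1\Lambda m$ for a constant $c_1$ that does not depend on $\Lambda_0$. We require $c_1\Lambda_0\ge2$, so that $m_*\ge2m$. Since $C_0/w^2=m^2/2$, \eqref{eCov} gives $T\ge\tau Y/2=4m_*$.

Consider the system $(w,s')$ with $s'=Y/(9m_*^2)$. Suppose that $m'\le m_*$. Then \eqref{eCov} gives
\[
T'\le s'\tau\,(m'^2+m^2/2)\le\tau Y/6\le T/3 .
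\]
Also $Y/Y'=(3m_*/m')^2>1$. Lemma \ref{L4} now yields
\[
T\le T\log(T/T')\le2m'\log(3m_*/m')\le6m_*/e,
\]
which contradicts $T\ge4m_*$.

Hence $m'>m_*\ge2m=2A/w$ and $Y'\ge Y/9$. Moreover,
\[
\Lambda'=Y'm'^{\beta-3}\ge\tfrac19\Lambda\,(c_1\Lambda)^{\beta-3}\ge\Lambda
\]
if $\Lambda_0$ is large enough. So $(w,s')$ is also bad, and its value of $m$ is at least twice as large. Repeating this step contradicts $m\le1$, which proves \eqref{eRange}.

Now take the system $(\infty,s)$ with $s\ge1$, and put $T(w)=\av{u\kappa_{w,\infty}b}$. For $|x|\ge w$, we have $\kappa_{w,\infty}(x)\ge\kappa_{|x|,\infty}(x)=c\,\ell(x)$. Thus $\mathcal T(w)\le CT(w)$. For $w\ge s^{1/(\beta-1)}$, \eqref{eCov} and \eqref{eRange} give
\begin{equation}\label{eFar}
T(w)\le Cs^{1-2/(\beta-1)}w^{2-\alpha}.
\end{equation}

For $1\le w\le s^{1/(\beta-1)}$, apply Lemma \ref{L4} with $s'=w^{\beta-1}\in[1,s]$. By \eqref{eRange} and \eqref{eCov}, $m'\le C/w$ and $T'\le Cw^{\beta-1-\alpha}$. If $m'\ge m$, then $Y/Y'\le s$, so the right side of \eqref{eKey} is at most $m'\log s$. If $m'<m$, then $Y>Y'$ and the right side is negative. In either case,
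\begin{equation}\label{eNear}
T(w)\le eT'+m'\log s\le C(1+\log s)\,w^{\beta-1-\alpha}.
\end{equation}

Take $\beta=\alpha$ if $\alpha>3$, and take $\beta$ arbitrarily close to $3$ otherwise. Then \eqref{eRange}--\eqref{eNear} give \eqref{eUp} for $w\ge1$. For $w<1$, it follows from $\mathcal T\le1$.

\section{Proof of Lemma \ref{L6}}\label{A6}

The function $m(s)$ is nonincreasing. So Lemma \ref{L4}, with $w=W=\infty$, shows that $sm(s)^2$ is nondecreasing. Hence $m(s)\ge m(1)s^{-1/2}$ for $s\ge1$, which settles the case $\alpha\le3$.

Let $\alpha>3$, $s\ge2$ and $R\ge1$. Put $\chi(x)=\max\{0,1-|x|/R\}$ and $\chi_k=\chi(y_k)$. Let $B$ consist of the BSs in a disc of radius larger than $R$ about the origin, and let $t=\log u^B$ at noise $1/s$. Define
\[
I=\sum_k\chi_k(n_k-L),\qquad f=\sum_k\chi_kn_kt_k,\qquad z_k=\chi_kn_k .
\]
Given the BS positions, integration by parts against the Gamma density gives $\E[(n_k-L)f]=\E[n_k\,\partial f/\partial n_k]$. This is justified because each $t_l$ is increasing in $n_k$ and satisfies $|t_l|\le C(\log s+|\log n_l|)$. Since $\partial t/\partial n=H^{-1}$, we obtain
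\[
\E[If]=\E\sum_k\chi_k^2n_kt_k+\E[z^TH^{-1}z].
\]
We have $\E I^2\le CR^2$ and $\E f^2\le CR^4\log^2s$. The first term on the right is $O(R^2\log s)$. Hence $\E[z^TH^{-1}z]\le CR^3\log s$. The Cauchy--Schwarz inequality gives
\[
cR^4\le\big(\E[\chi^Tz]\big)^2\le\E[\chi^TH\chi]\;\E[z^TH^{-1}z],
\]
and so $\E[\chi^TH\chi]\ge cR/\log s$.

Now let $B$ increase to the set of all BSs. The right side of \eqref{eH} converges in mean, by dominated convergence, since its integrand is at most $\sum_k\chi_k^2\min\{1,sn_k\ell(x-y_k)\}$. The limiting integrand is the variance of a random variable that equals $\chi_k$ with probability $J_k(x)$, and $0$ with probability $b(x)$. It is therefore at most
\[
b(x)\chi(x)^2+\sum_kJ_k(x)\big(\chi_k-\chi(x)\big)^2 .
\]
Also, $\int(\chi(x+h)-\chi(x))^2dx\le C\min\{R^2,|h|^2\}$. Taking expectations and using stationarity, we find
\begin{equation}\label{eLow}
m(s)+\frac2{R^2}\int_0^Rw\,\mathcal T(w)\,dw\ge\frac c{R\log s}.
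\end{equation}

Let $\gamma=\min\{\alpha-3,\frac12\}$. Since $1-2\theta=(\alpha-3)\theta$, Lemma \ref{L5} gives $\mathcal T(w)\lesssim w^{-1}(s^\theta/w)^\gamma$ for all $w>0$. Choose $R=s^{\theta+\eta}$, with $\eta>0$ fixed. The second term in \eqref{eLow} is then $\lesssim s^{-\eta\gamma}/R$, which is negligible compared with the right side. Thus $m(s)\ge cs^{-\theta-\eta}/\log s$ for large $s$, and $\eta$ is arbitrary.

\section{Proof of Lemma \ref{L7}}\label{A7}

1) Take the system $(\infty,s)$ with $s=4^\alpha R^{\alpha-2}$, and let $v$ be the restriction of its solution to $B$. Let $\mathcal A$ be the annulus $2R\le|x|\le3R$. Since $m(s)\to0$, \eqref{eVar} and Chebyshev's inequality show that, with probability $1-O(R^{-2})$,
\[
\sum_{k\in B}a_k\le4^{-\alpha}R^2\qquad\text{and}\qquad\int_{\mathcal A}b\le|\mathcal A|/4 .
\]
On this event, $q_v\le1$ on $\mathcal A$. We also have $1/(1+q_v)\ge b$ everywhere. For $k\in B$, it follows that
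\[
\int\ell(x-y_k)\Big(\frac1{1+q_v(x)}-b(x)\Big)dx\ge(4R)^{-\alpha}\frac{|\mathcal A|}4\ge\frac1s .
\]
Together with \eqref{eBal}, this gives $N_k(v)\ge n_k$ at zero noise. By Lemma \ref{L1}, $u^B\le v$.

2) Put $s_R=R^{\alpha-2}$, with $R\ge2$. For $j\in\mathbb R$, define
\[
\Phi_j(t)=\sum_{k\in B}\Big(\frac{e^{t_k}}{s_R}-n_kt_k\Big)+\int_S\log(e^j+q_{e^t})\,dx+\int_{S^c}\log(1+q_{e^t})\,dx .
\]
This is jointly convex in $(j,t)$, and $\log u^B$ minimizes $\Phi_0$. The derivative in $j$ at $(0,\log u^B)$ is $\int_Sb^B$. So, for every $t$,
\begin{equation}\label{eTan}
\int_Sb^B\,dx\le\Phi_1(t)-\min\Phi_0 .
\end{equation}
We compare both terms with the quantity $\mathcal D(s)=\av a+\av{\log(1+q)}-\av{n\log u}$ of the system $(\infty,s)$.

\emph{Lower bound on $\min\Phi_0$.} Tile the plane by translates of $S$, with an independent uniform offset. In each tile, let $v$ be the solution of \eqref{eFP} for the BSs of that tile, at noise $1/s_R$. This field is jointly stationary with the network. Let $q_v$ be the sum over all BSs. Since $z\mapsto\log(1+z)$ is subadditive,
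\[
R^{-2}\,\E\min\Phi_0\ge\av v/s_R+\av{\log(1+q_v)}-\av{n\log v}.
\]
For the system $(\infty,s)$, convexity of the exponential and Jensen's inequality give
\[
\frac{v_k}{s_R}\ge a_k\Big(1+\log\frac{v_k}{u_k}-\log\frac{s_R}s\Big),\qquad
\log\frac{1+q_v}{1+q}\ge\sum_kJ_k\log\frac{v_k}{u_k}.
\]
Average these inequalities and use \eqref{eBal}. For every $s>0$, we obtain
\begin{equation}\label{ePhi0}
R^{-2}\,\E\min\Phi_0\ge\mathcal D(s)-m(s)\log(s_R/s).
\end{equation}

\emph{Upper bound on $\Phi_1$.} For $x\in S$, let $\rho(x)=1+\mathrm{dist}(x,\partial S)$ and $s_x=\rho(x)^{\alpha-2}\in[1,s_R]$. Write $u(s)$ for the solution of the system $(\infty,s)$. We use the test vector $e^{t_k}=u_k(s_{y_k})$. By stationarity, the linear term of $\Phi_1$ has mean $-\int_S\av{n\log u(s_x)}\,dx$.

The noise term and the integral over $S^c$ together are at most
\[
\sum_{k\in B}\Big[\frac{e^{t_k}}{s_R}+\int_{S^c}\log\big(1+e^{t_k}\ell(x-y_k)\big)\,dx\Big].
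\]
A BS at distance at least $1$ from $\partial S$ contributes at most $Ce^{t_k}/s_{y_k}$. Every other BS has $e^{t_k}\le Cn_k$ and contributes at most $C(1+n_k)$. So the mean of this sum is at most $C\int_Sm(s_x)\,dx+CR$.

Next, fix $x\in S$ and write $\rho=\rho(x)$. Let $q$, $b$, $J$ and $\mathcal T$ refer to the system $(\infty,s_x)$. By Lemma \ref{L1}(3),
\[
e^{t_k}\le u_k(s_x)\max\{1,s_{y_k}/s_x\}\le u_k(s_x)\big(1+\psi(|x-y_k|)\big),
\]
where $\psi(w)=(1+w/\rho)^{\alpha-2}-1$. Consequently,
\[
\log(e+q_{e^t}(x))\le\log(1+q(x))+2b(x)+\sum_{k\in B}J_k(x)\,\psi(|x-y_k|).
\]
The last sum has mean at most $\int_0^{2R}\psi'(w)\mathcal T(w)\,dw$. We apply the first bound on $\mathcal T$ in \eqref{eUp}, together with $\mathcal T\le1$, for $w\le\rho$, and the second bound for $w>\rho$. This shows that the mean is at most
\[
R^{o(1)}\big(\rho^{-\min\{1,\alpha-2\}}+s_x^{-2\theta}\big)\le R^{o(1)}s_x^{-\theta},
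\]
uniformly in $x$. Collecting the terms and using $m(s)\lesssim s^{-\theta}$, we get
\[
\E\,\Phi_1(t)\le\int_S\mathcal D(s_x)\,dx+R^{o(1)}\int_Ss_x^{-\theta}\,dx+CR .
\]

Finally, integrate \eqref{ePhi0} over $x\in S$ with $s=s_x$, and substitute both bounds in \eqref{eTan}. The terms in $\mathcal D$ cancel. Since $(\alpha-2)\theta<1$,
\[
\E\int_Sb^B\,dx\le R^{o(1)}\int_S\rho(x)^{-(\alpha-2)\theta}\,dx+CR\le R^{2-(\alpha-2)\theta+o(1)} .
\]

\end{document}
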